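\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\view}{\operatorname{view}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fam}{\mathcal{F}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{The Sublinear Additive Hierarchy via Multilinear Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The distances of an unweighted graph can be stored in little space if a distance $d$ may be overestimated by $o(d)$. Abboud, Bodwin, and Pettie found the limits of such compression: for each integer $k\ge2$, achieving stretch $d+c_kd^{1-1/k}$ with a small constant $c_k$ takes $n^{1+\frac{1}{2^k-1}-o(1)}$ bits. Their hard graphs come from a recursion that combines two graph products with random port assignments.

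In this paper we give a short, self-contained proof of their theorem in which the hard graphs are defined in one step. A path is a multilinear polynomial in $k$ variables, and a vertex is its restriction to the $k$ axis-parallel hyperplanes through a point. A path has $2^k$ parameters and a vertex has $2^k-1$, which gives the exponent. The stretch bound is a single lemma, proved with the Euclidean triangle inequality.
\end{abstract}

\section{Introduction}

Spanners, emulators, and distance oracles all represent the metric of an undirected, unweighted $n$-vertex graph $G$ up to a \emph{stretch function} $f$.
\begin{description}
\item[Distance Oracles.] An oracle encodes $G$ as a bit string from which one can compute, for any $u,v$, a number between $\dist_G(u,v)$ and $f(\dist_G(u,v))$. Query time is unrestricted.
\item[Spanners and Emulators.] Here the number is the distance in a second graph. A spanner is a subgraph of $G$. An emulator may have new vertices and new weighted edges.
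\end{description}
Our subject is the least space in which a given $f$ can be achieved. We first recall what is known.

\subsection{Additive and Sublinear Additive Stretch}

Every graph has a spanner with stretch $d+2$ and $\tilde O(n^{3/2})$ edges~\cite{ACIM}, and one with stretch $d+6$ and $O(n^{4/3})$ edges~\cite{BKMP}. Elkin and Peleg~\cite{EP} brought the exponent arbitrarily close to $1$ by allowing stretch $(1+\eps)d+\beta$. Thorup and Zwick~\cite{TZ} then built emulators with stretch $d+O(d^{1-1/k})$ and $O(n^{1+\frac1{2^{k+1}-1}})$ edges for each fixed $k$. Tan and Zhang~\cite{TanZhang} nearly matched this size with spanners.

\subsection{Lower Bounds}

Abboud and Bodwin~\cite{AB} showed that constant additive stretch requires $n^{4/3-o(1)}$ bits. Abboud, Bodwin, and Pettie~\cite[Theorem 2.11]{ABP} extended this to a hierarchy. For every fixed $k\ge2$, an oracle needs $n^{1+\frac1{2^k-1}-o(1)}$ bits if
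\[
f(d)\le d+c_kd^{1-1/k}+\tilde O(1)
\qquad\text{or}\qquad
f(d)\le(1+\eps)d+o\Big(\big(\tfrac1{\eps(k-1)}\big)^{k-1}\Big).
\]
Here $c_k<2/(k-1)^{1-1/k}$ is a sufficiently small constant and $\eps\ge n^{-o(1)}$.

Their proof starts from a layered graph defined by an average-free set and takes a product of two copies. It then substitutes for each interior vertex a forward or reversed copy of the previous graph in the hierarchy, attached through a random permutation. Six lemmas keep track of the product, the surviving terminal pairs, the uniqueness of shortest paths, the effect of deleting critical edges, the disjointness of those edges, and the size of the graph.

\subsection{New Results}

\paragraph{A Direct Construction.}
We reprove both parts of this theorem, with $c_k=1/k$ and with the same bound on the $o(1)$ term. A point $t$ scans a $k$-dimensional grid in lexicographic order, pausing at the two ends of each row, each plane, and so on. A multilinear polynomial $F$ defines a path, whose vertices are the restrictions of $F$ to the hyperplanes through the successive positions of $t$. The hard graphs are unions of such paths.

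The construction uses no graph products, recursive substitution, or randomness. The vertices are counted by interpolation. The only fact we prove about walks is that, when the path of $F$ is left out, any walk between its ends takes many backward steps. We never need to identify critical edges or prove that shortest paths are unique.

\paragraph{The Leading Constant.}
The proof in~\cite{ABP} works for \emph{every} constant $c_k<2/(k-1)^{1-1/k}$, a threshold that exceeds $1/k$ by a bounded factor. We recover this whole range by scanning the same polynomials in a different way.

\subsection{Related Work}

The closest work is~\cite{ABP} itself. From it and from~\cite{AB} we take the plan of the stretch argument: at each of a geometric sequence of scales, a walk either retreats a long way or pays inside every piece of the next smaller scale. Our contribution is the polynomial construction that carries out this plan.

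The use of lattice points on a sphere is due to Behrend~\cite{Behrend}. Gowers and Janzer~\cite{GJ} prescribed all inner products of a tuple of vectors, as we do, in their work on the Ruzsa--Szemer\'edi problem. Vertices that miss just one parameter of a path are in the spirit of Woodruff's lower bound~\cite{Woodruff} and of the number-on-the-forehead constructions of Alon and Shraibman~\cite{AS}. The final counting argument is standard~\cite{Matousek,AB}.

The two products in~\cite{AB,ABP} are now called the \emph{alternation product}, also found by Hesse~\cite{Hesse}, and the \emph{obstacle product}. Later papers refined them to improve lower bounds for linear-size spanners and emulators~\cite{HP,LVWX,BH}. We know of no earlier alternative proof of the full hierarchy.

\subsection{Organization}

Section~\ref{sec:main} contains the complete proof of the hierarchy. Section~\ref{sec:constant} is needed only for the leading constant. Section~\ref{sec:conclusion} lists open problems.

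\section{The Lower Bound Construction}\label{sec:main}

Fix $k\ge2$; implied constants may depend on $k$. The construction has an integer parameter $\ell\ge2$. We write $[m]=\{1,\dots,m\}$, norms are Euclidean, and logarithms are binary.

\subsection{The Polynomials}

A map $F:\R^k\to\R^D$ is \emph{multilinear} if
\[
F(x)=\sum_{I\subseteq[k]}w_I\prod_{h\in I}x_h
\]
for some vectors $w_I\in\R^D$. Such a map is affine on every axis-parallel line, so it is determined by its values at the corners of any nondegenerate axis-parallel box. The same holds within an axis-parallel hyperplane.

\begin{lemma}\label{lem:family}
Let $N$ be large and $\ell\le N^{o(1)}$. For some $D$ there is a family $\Fam$ of at least $N^{2^k}/2^{O(\sqrt{\log N\log\ell})}$ multilinear maps $\R^k\to\R^D$ with the following properties.
\begin{enumerate}
\item At each point of $\{0,\dots,\ell\}^k$, the members of $\Fam$ take at most $N$ distinct values.
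\item For any $p,p'\in\R^k$, the length $\|F(p)-F(p')\|$ is the same for all $F\in\Fam$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\lambda=\sqrt{\log N\log\ell}$, $D=\lceil\lambda/\log\ell\rceil$, and $q=\lfloor N^{1/D}/(\ell+1)^k\rfloor$. Since $2^{\lambda/2}\le N^{1/D}\le2^\lambda$ and $\log\ell=o(\lambda)$, we have $1\le q\le2^\lambda$ and
\[
q^D\ge N/(2(\ell+1)^k)^D=N/2^{O(\lambda)}.
\]
Consider the $(q^D)^{2^k}$ maps with all $w_I\in[q]^D$. On $\{0,\dots,\ell\}^k$ their values lie in $[q(\ell+1)^k]^D$, which gives (1). The matrix of inner products $\langle w_I,w_J\rangle$ takes at most $(Dq^2)^{4^k}=2^{O(\lambda)}$ values. Let $\Fam$ consist of the maps with the most common matrix. This matrix determines the length of each linear combination of the $w_I$, which gives (2).
\end{proof}

Property (2) is used only through the fact that a taut chain is straight.

\begin{observation}\label{obs:taut}
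Let $p(s)$, $s\in\R$, be a line parallel to the $j$th axis, parameterized by its $j$th coordinate. Let $F\in\Fam$, and let $z_1,\dots,z_\ell$ be vectors with $z_1=F(p(1))$ and $z_\ell=F(p(\ell))$. Suppose that for each $i<\ell$ some $H_i\in\Fam$ takes the values $z_i,z_{i+1}$ at $p(i),p(i+1)$. Then every $H_i$ agrees with $F$ on the whole line.
\end{observation}

\begin{proof}
By (2), each of the $\ell-1$ differences $z_{i+1}-z_i$ has length $\|z_\ell-z_1\|/(\ell-1)$. The triangle inequality is tight, so the differences are equal and $z_i=F(p(i))$ for all $i$. Thus $H_i$ and $F$ agree at two points of the line.
\end{proof}

\subsection{The Graphs}

The \emph{view} from a point $t$ is the union of the axis-parallel hyperplanes through it:
\[
\view(t)=\{p\in\R^k : p_h=t_h\text{ for some }h\}.
\]
Informally, when $k=2$ we treat $F$ as an $\ell\times\ell$ table and visit the two ends of each row in turn, always seeing the current row and column. For $\ell=4$ the first views are
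\[
\begin{smallmatrix}\bullet&\bullet&\bullet&\bullet\\ \bullet&\cdot&\cdot&\cdot\\ \bullet&\cdot&\cdot&\cdot\\ \bullet&\cdot&\cdot&\cdot\end{smallmatrix}
\quad\to\quad
\begin{smallmatrix}\bullet&\bullet&\bullet&\bullet\\ \cdot&\cdot&\cdot&\bullet\\ \cdot&\cdot&\cdot&\bullet\\ \cdot&\cdot&\cdot&\bullet\end{smallmatrix}
\quad\to\quad
\begin{smallmatrix}\bullet&\cdot&\cdot&\cdot\\ \bullet&\bullet&\bullet&\bullet\\ \bullet&\cdot&\cdot&\cdot\\ \bullet&\cdot&\cdot&\cdot\end{smallmatrix}
\quad\to\quad
\begin{smallmatrix}\cdot&\cdot&\cdot&\bullet\\ \bullet&\bullet&\bullet&\bullet\\ \cdot&\cdot&\cdot&\bullet\\ \cdot&\cdot&\cdot&\bullet\end{smallmatrix}
\quad\to\quad\cdots
\]
A walk may switch to any other table with the same visible entries. But if it moves forward and starts and ends as $F$ does, the entries it sees in each outer column form a taut chain. So both columns are those of $F$, and they determine every row.

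Formally, list the points of $\{1,\ell\}\times[\ell]^{k-1}$ lexicographically, with $t_1$ changing fastest and $t_k$ slowest. A \emph{$j$-block} consists of all points with given values of $t_{j+1},\dots,t_k$. Its first point has $t_1=\dots=t_j=1$ and its last has $t_1=\dots=t_j=\ell$. A $1$-block has two points, and for $j\ge2$ a $j$-block is made of $\ell$ consecutive $(j-1)$-blocks.

Now insert the pauses. For each $j\in[k-1]$ and each of the $\ell^{k-j}$ $j$-blocks, repeat its first point and its last point $\ell^j$ more times, in place. The list then has $2\ell^{k-1}+2(k-1)\ell^k\le2k\ell^k$ entries. Given an integer $d\ge2k\ell^k$, repeat the final point until the list has $d+1$ entries $t^0,\dots,t^d$.

The path $P_F$ of a polynomial $F\in\Fam$ has the vertices
\[
\big(m,\;F|_{\view(t^m)}\big),\qquad m=0,1,\dots,d.
\]
For $S\subseteq\Fam$, the undirected graph $G(S)$ has the vertices of all these paths and the edges of the paths $P_F$ with $F\in S$. This completes the construction.

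We say that the vertex above is in \emph{layer} $m$, lies \emph{over} $t^m$, and \emph{records} the value $F(p)$ at each $p\in\view(t^m)$. The two ends of an edge are restrictions of one polynomial. Hence, along any walk,
\begin{equation}\label{eq:persist}
\text{the value recorded at a point cannot change while that point stays in view.}\tag{$*$}
\end{equation}

\subsection{Stretch Analysis}

A step of a walk is \emph{backward} if it goes to the preceding layer.

\begin{lemma}\label{lem:detour}
Let $F\in\Fam\setminus S$. Let $W$ be a walk in $G(S)$ that stays over one $j$-block, starts at a vertex of $P_F$ over its first point, and ends at a vertex of $P_F$ over its last point. Then $W$ has at least $\ell^{j-1}$ backward steps.
\end{lemma}

\begin{proof}
We use induction on $j$. Suppose that $W$ has fewer than $\ell^{j-1}$ backward steps.

If $j=1$, then $W$ passes from the first point of the block to the second just once, on an edge of some $P_H$ with $H\in S$. By~\eqref{eq:persist} both ends of this edge are on $P_F$. So $H$ agrees with $F$ on the hyperplanes $x_1=1$ and $x_1=\ell$. Then $H=F$, a contradiction.

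Let $j\ge2$. Call the sub-blocks $B_1,\dots,B_\ell$, and let $a_i,b_i$ be the first and last points of $B_i$. Cut $W$ at vertices $u_1,v_1,\dots,u_\ell,v_\ell$, where $u_1$ and $v_\ell$ are its ends, and every other $u_i$ or $v_i$ is its first arrival in the last layer over $a_i$ or $b_i$, respectively. More than $\ell^{j-1}$ layers lie over each of these points, so after such an arrival $W$ cannot retreat to an earlier point. Therefore $W$ stays over $B_i$ from $u_i$ to $v_i$, and over $\{b_i,a_{i+1}\}$ from $v_i$ to $u_{i+1}$.

It suffices to show that every $u_i$ and $v_i$ is on $P_F$. The inductive hypothesis then gives $\ell^{j-2}$ backward steps in each of the $\ell$ sub-blocks, a contradiction. We check that these vertices agree with $F$ on each hyperplane $x_h=t_h$ of their views.

\smallskip\noindent\emph{Case $h>j$.}
The hyperplane is in view throughout $W$, so~\eqref{eq:persist} applies.

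\smallskip\noindent\emph{Case $h<j$.}
The hyperplane is $x_h=1$ for the $u_i$ and $x_h=\ell$ for the $v_i$. Take any line $p(s)$ parallel to the $j$th axis in one of these two. The point $p(i)$ is in view throughout $B_i$, so $u_i$ and $v_i$ record the same value $z_i$ there. As $u_1,v_\ell\in P_F$, we have $z_1=F(p(1))$ and $z_\ell=F(p(\ell))$. Now follow $W$ from $v_i$ to $u_{i+1}$.
\begin{itemize}
\item If the line is in $x_h=1$, then $p(i)$ stays in view, so $u_{i+1}$ records both $z_i$ and $z_{i+1}$.
\item If the line is in $x_h=\ell$, then $p(i+1)$ stays in view, so $v_i$ records both $z_i$ and $z_{i+1}$.
\end{itemize}
Every vertex is a restriction of a member of $\Fam$. By Observation~\ref{obs:taut}, the vertices $u_2,\dots,u_\ell$ in the first case, and $v_1,\dots,v_{\ell-1}$ in the second, agree with $F$ on the line. Such lines cover both hyperplanes.

\smallskip\noindent\emph{Case $h=j$.}
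By~\eqref{eq:persist}, $u_i$ and $v_i$ record the same multilinear function on $x_j=i$. By the previous case it agrees with $F$ where $x_1=1$ and where $x_1=\ell$. It is affine in $x_1$, so it agrees with $F$ on the whole hyperplane.
\end{proof}

\begin{theorem}\label{thm:gap} {\bf (Lower Bound at a Single Distance)}
Let $\ell\ge2$ and $2k\ell^k\le d\le n^{o(1)}$ be integers. Any distance oracle for $n$-vertex graphs with $f(d)<d+2\ell^{k-1}$ uses at least
\[
n^{1+\frac1{2^k-1}}\big/\,2^{O(\sqrt{\log n\log d})}
\]
bits on some graph.
\end{theorem}

\begin{proof}
Take $\Fam$ from Lemma~\ref{lem:family} with $N=\lfloor(n/(d+1))^{1/(2^k-1)}\rfloor$, so that $|\Fam|$ is at least the displayed quantity. The restriction of $F$ to $\view(t)$ is determined by its values at the $2^k-1$ points $t-e$ with $e\in\{0,1\}^k$ and $e\ne(1,\dots,1)$, because those with $e_h=0$ are the corners of a box in $x_h=t_h$. So $G(S)$ has at most $(d+1)N^{2^k-1}\le n$ vertices. Add isolated vertices to make exactly $n$.

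A walk from layer $0$ to layer $d$ with $b$ backward steps has length $d+2b$. The distance in $G(S)$ between the ends of $P_F$ is therefore $d$ if $F\in S$. If $F\notin S$ it is at least $d+2\ell^{k-1}$, by Lemma~\ref{lem:detour} with $j=k$. The oracle's answers thus determine $S$. The $2^{|\Fam|}$ graphs $G(S)$ receive distinct strings, and one of these has at least $|\Fam|$ bits.
\end{proof}

\begin{theorem}[\cite{ABP}]\label{thm:main} {\bf (The Hierarchy)}
Fix $k\ge2$. A distance oracle for $n$-vertex graphs uses at least $n^{1+\frac1{2^k-1}-o(1)}$ bits on some graph if its stretch function satisfies either
\begin{enumerate}
\item[(a)] $f(d)\le d+c_kd^{1-1/k}+O(\log^Cn)$, for constants $c_k\le1/k$ and $C\ge0$; or
\item[(b)] $f(d)\le(1+\eps)d+\beta$, where $n^{-o(1)}\le\eps\le1$ and $\beta<\left(\frac1{4k\eps}\right)^{k-1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
We apply Theorem~\ref{thm:gap} with $d=2k\ell^k$.

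For (a), take $\ell=\lceil\log^{C+1}n\rceil$. Then $f(d)-d\le\big(2(2k)^{-1/k}+o(1)\big)\ell^{k-1}<2\ell^{k-1}$. The factor lost in the space bound is $2^{O(\sqrt{\log n\log\log n})}$.

For (b) with $\eps\le1/(4k)$, take $\ell=\lfloor1/(2k\eps)\rfloor\ge\max\{2,1/(4k\eps)\}$. Then $\eps d\le\ell^{k-1}$ and $\beta<\ell^{k-1}$. For larger $\eps$ we have $f(1)<3$, so the oracle distinguishes all subgraphs of a balanced complete bipartite graph and needs $\Omega(n^2)$ bits.
\end{proof}

A spanner can be written down with $O(\log n)$ bits per edge. So can an emulator with $O(\log n)$-bit weights, even if it has new vertices. Theorem~\ref{thm:main} therefore also bounds the number of edges in these structures.

\section{The Leading Constant}\label{sec:constant}

The lexicographic scan pauses twice between consecutive blocks. A back-and-forth scan needs to pause only once, provided that we adjust the views. This variant expresses in coordinates the alternation and the reversed copies used in~\cite{ABP}. The family $\Fam$ is unchanged.

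\paragraph{The Scan.}
Put $L=2\ell-1$, and let $\Sigma_1$ be the list $(1),(\ell)$. To form $\Sigma_j$, run through the $L$ values $s=1,\frac32,2,\dots,\ell$. For each, write out $\Sigma_{j-1}$ with $s$ appended to every point, in reverse order if $s$ is not an integer. We scan $\Sigma_k$, with blocks defined as before. Each step changes one coordinate. For $j\ge2$ and integer $i$, a step between $t_j=i$ and $t_j=i+\frac12$ has $t_{j-1}=\ell$, and a step between $t_j=i+\frac12$ and $t_j=i+1$ has $t_{j-1}=1$.

\paragraph{The Views.}
Let $V_1(t)=\{(t_1,0,\dots,0)\}$. For $j\ge2$ and $r\in\{1,\ell\}^{j-1}$, consider the line $p_r(s)=(r,s,0,\dots,0)$. The set $V_j(t)$ has one point on each of these lines:
\[
V_j(t)=\{p_r(\lfloor t_j\rfloor):r_{j-1}=1\}\;\cup\;\{p_r(\lceil t_j\rceil):r_{j-1}=\ell\}.
\]
Redefine $\view(t)=V_1(t)\cup\dots\cup V_k(t)$, a set of $2^k-1$ points of $\{0,\dots,\ell\}^k$. Define $P_F$ and $G(S)$ as before. Property~\eqref{eq:persist} still holds, and the description of the steps gives the following.
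\begin{itemize}
\item[$(\dagger)$] A step that changes $t_j$, $j\ge2$, moves the point of $V_j$ by one unit on each line $p_r$ with $r_{j-1}=t_{j-1}$, and moves nothing else. The points $p_r(0)$ of these lines make up $V_{j-1}(t)$.
\end{itemize}
Give length $L^{j-1}$ to each edge that changes $t_j$. Every $P_F$ then has length
\[
d=L^{k-1}+(k-1)(L-1)L^{k-1}\le(k-1)L^k.
\]

\begin{lemma}[Compare to Lemma~\ref{lem:detour}]\label{lem:detour2}
Let $F\in\Fam\setminus S$. Let $W$ be a walk in $G(S)$ that stays over one $j$-block and goes from its first layer to its last. If both ends of $W$ agree with $F$ on $V_j\cup\dots\cup V_k$, then its backward steps have total length at least $(L-2)^{j-1}$.
\end{lemma}

\begin{proof}
If $j=1$ and there is no backward step, then $W$ is an edge of some $P_H$ with $H\in S$, and $H$ agrees with $F$ on both views. In particular they agree on the first axis. If they agree on the span of the first $h-1$ axes, then they agree on each line $p_r$, $r\in\{1,\ell\}^{h-1}$, since they do so at $p_r(0)$ and at a point of $V_h$. Hence they agree on the span of the first $h$ axes. It follows that $H=F$, a contradiction.

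Let $j\ge2$. If a backward step changes $t_j$, we are done. Otherwise $W$ crosses the $L$ sub-blocks in turn, using $L-1$ edges between them. The values on $V_{j+1}\cup\dots\cup V_k$ never change. Fix $r\in\{1,\ell\}^{j-1}$, and let $z_i$ be the value recorded at $p_r(i)$ during the one part of $W$ in which that point is in $V_j$. The values $z_1,z_\ell$ are those of $F$. The edge on which the point moves between $p_r(i)$ and $p_r(i+1)$ comes from a polynomial taking the values $z_i,z_{i+1}$ there. By Observation~\ref{obs:taut}, this polynomial agrees with $F$ on the whole line, including $p_r(0)$. By $(\dagger)$, both ends of all $L-1$ edges agree with $F$ on $V_{j-1}\cup\dots\cup V_k$. Now apply induction to the $L-2$ inner sub-blocks.
\end{proof}

\begin{theorem}[\cite{ABP}] {\bf (The Full Range of Constants)}
Theorem~\ref{thm:main}(a) holds for every constant $c_k<2/(k-1)^{1-1/k}$.
\end{theorem}

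\begin{proof}
By $(\dagger)$, either end of an edge of length greater than $1$ records two values on each line whose point moves, and so determines the other end. The long edges between two layers therefore form a matching. Subdividing them makes the graphs unweighted, on a common vertex set with $d+1$ layers of at most $N^{2^k-1}$ vertices each.

By Lemma~\ref{lem:detour2}, the ends of $P_F$ are at distance $d$ if $F\in S$ and at least $d+2(L-2)^{k-1}$ otherwise. For $\ell=\lceil\log^{C+1}n\rceil$ and large $n$,
\[
f(d)-d\le\big(c_k(k-1)^{1-1/k}+o(1)\big)L^{k-1}<2(L-2)^{k-1}.
\]
So the oracle determines $S$. Choosing $N$ as in Theorem~\ref{thm:gap} gives the same space bound.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The exponent $2^k/(2^k-1)$ in the hierarchy is a ratio of two dimensions: that of the multilinear polynomials in $k$ variables, and that of their restrictions to the hyperplanes through a point.

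Abboud, Bodwin, and Pettie also adapt their recursion to hopsets and to graphs of large girth. We have not treated those variants, and it would be interesting to describe them as directly. Our proof also leaves the dependence on $k$ where it was. The lower bound on $\beta$ has the form $\Omega(1/(k\eps))^{k-1}$, whereas the emulators of~\cite{TZ} give $O(k/\eps)^{k-1}$; see~\cite{EN} for a discussion of this gap.

\begin{thebibliography}{99}\small

\bibitem{AB} A.~Abboud and G.~Bodwin. The $4/3$ additive spanner exponent is tight. \emph{J.~ACM}, 64(4), Article 28, 2017.

\bibitem{ABP} A.~Abboud, G.~Bodwin, and S.~Pettie. A hierarchy of lower bounds for sublinear additive spanners. \emph{SIAM J.~Comput.}, 47(6):2203--2236, 2018. Theorem numbers refer to arXiv:1607.07497.

\bibitem{ACIM} D.~Aingworth, C.~Chekuri, P.~Indyk, and R.~Motwani. Fast estimation of diameter and shortest paths (without matrix multiplication). \emph{SIAM J.~Comput.}, 28(4):1167--1181, 1999.

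\bibitem{AS} N.~Alon and A.~Shraibman. Algorithmic number on the forehead protocols yielding dense Ruzsa--Szemer\'edi graphs and hypergraphs. arXiv:2001.00387, 2020.

\bibitem{BKMP} S.~Baswana, T.~Kavitha, K.~Mehlhorn, and S.~Pettie. Additive spanners and $(\alpha,\beta)$-spanners. \emph{ACM Trans.~Algorithms}, 7(1), 2010.

\bibitem{Behrend} F.~Behrend. On sets of integers which contain no three terms in arithmetical progression. \emph{Proc.~Nat.~Acad.~Sci.}, 32:331--332, 1946.

\bibitem{BH} G.~Bodwin and G.~Hoppenworth. New additive spanner lower bounds by an unlayered obstacle product. In \emph{Proc.~FOCS}, 2022. arXiv:2207.11832.

\bibitem{EN} M.~Elkin and O.~Neiman. Near-additive spanners and near-exact hopsets, a unified view. \emph{Bull.~EATCS}, 130, 2020. arXiv:2001.07477.

\bibitem{EP} M.~Elkin and D.~Peleg. $(1+\eps,\beta)$-spanner constructions for general graphs. \emph{SIAM J.~Comput.}, 33(3):608--631, 2004.

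\bibitem{GJ} W.~T.~Gowers and B.~Janzer. Generalizations of the Ruzsa--Szemer\'edi and rainbow Tur\'an problems for cliques. arXiv:2003.02754, 2020.

\bibitem{Hesse} W.~Hesse. Directed graphs requiring large numbers of shortcuts. In \emph{Proc.~SODA}, pages 665--669, 2003.

\bibitem{HP} S.-E.~Huang and S.~Pettie. Lower bounds on sparse spanners, emulators, and diameter-reducing shortcuts. \emph{SIAM J.~Discrete Math.}, 35(3):2129--2144, 2021.

\bibitem{LVWX} K.~Lu, V.~Vassilevska Williams, N.~Wein, and Z.~Xu. Better lower bounds for shortcut sets and additive spanners via an improved alternation product. arXiv:2110.15809, 2021.

\bibitem{Matousek} J.~Matou\v{s}ek. On the distortion required for embedding finite metric spaces into normed spaces. \emph{Israel J.~Math.}, 93:333--344, 1996.

\bibitem{TanZhang} Z.~Tan and T.~Zhang. Almost-optimal sublinear additive spanners. arXiv:2303.12768, 2023.

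\bibitem{TZ} M.~Thorup and U.~Zwick. Spanners and emulators with sublinear distance errors. In \emph{Proc.~SODA}, pages 802--809, 2006.

\bibitem{Woodruff} D.~P.~Woodruff. Lower bounds for additive spanners, emulators, and more. In \emph{Proc.~FOCS}, 2006.

\end{thebibliography}

\end{document}
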